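\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=1in]{geometry}
\usepackage[labelfont=bf]{caption}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{The Regular Octahedron Has No Common Unfolding\\ with Another Platonic Solid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove that no polygon folds into both the regular octahedron and a
  different Platonic solid, even when the cuts may run anywhere on the surface
  and the polygon may overlap itself. Thus the Platonic solids cannot all be
  refolded into one another, and four of the ten cases of a problem of
  M.~Demaine, Hurtado, and Pegg have a negative answer.
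  In the other six cases we exclude large classes of polygons; for example, a
  polygon that folds into both a cube and a regular tetrahedron must have an
  angle that is an irrational multiple of~$\pi$.
  The proofs perform the two gluings at once, which produces a sphere.
\end{abstract}

\section{Introduction}

An \emph{unfolding} of a convex polyhedron is a polygon obtained by cutting its
surface along a tree, not necessarily along edges, and laying the surface flat.
A \emph{common unfolding} of two polyhedra is a polygon that is an unfolding of
each; if there is one, either polyhedron can be \emph{refolded} into the other.
M.~Demaine (1998), Hurtado (2000), and Pegg (2000) independently asked whether
a Platonic solid can be refolded into a different one
\cite[Open Problem~25.6]{GFA}.
The problem has ten cases, one for each pair of solids scaled to equal surface
area. Demaine et al.~\cite{Refolding} state it in the form of whether
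\emph{every} pair has a common unfolding.
To our knowledge, none of the ten cases had been decided.

Several constructions come close. The cube, the octahedron, and the icosahedron
each refold into some tetrahedron with congruent faces, and Shirakawa,
Horiyama, and Uehara \cite{SHU} refolded the cube into tetrahedra that are
almost regular. Any two Platonic solids are connected by a bounded number of
refoldings through convex polyhedra \cite{Refolding}, and by two refoldings if
the intermediate surface may be nonconvex \cite{TwoStep}.
On the negative side, Horiyama and Uehara \cite{HU} showed that no \emph{edge}
unfolding of another Platonic solid folds into the regular tetrahedron.
Arseneva et al.~\cite{ADKU} showed that certain pairs of doubly covered
triangles have no common unfolding with fewer than $300$ vertices.
The closest work is a recent paper of Demaine and Kamata \cite{DK}, who found
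the first pairs of convex polyhedra with no common unfolding at all, and proved
that almost all pairs have none. As they point out, their hypotheses fail for
every pair that contains a Platonic solid.

Our starting point is an idea of Akiyama, Demaine, and Langerman \cite{ADL}.
They study a reversible hinged dissection by performing the gluings of its two
configurations simultaneously. The result is a polyhedral sphere carrying two
noncrossing trees separated by a cycle, and properties of the dissection can be
read from the curvature of that sphere.
A common unfolding also has two gluings, but they compete for the same
boundary. We therefore thicken the boundary into a band and give one side of
the band to each gluing. Again we get a sphere with two trees separated by a
cycle. Following the two gluings alternately traces geodesics on this sphere.
The difficulty, which the hypotheses of \cite{DK} exclude, is that a geodesic
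starting at a vertex may never end. We call the parts of the sphere where this
happens \emph{belts}, and we use the Gauss--Bonnet Theorem to count them.

We obtain three results:

\begin{enumerate}
\item A common unfolding of two different Platonic solids must have at least
  two belts (Theorem~\ref{thm:belts}).
\item The regular octahedron has no common unfolding with the regular
  tetrahedron, the cube, the regular dodecahedron, or the regular icosahedron
  (Theorem~\ref{thm:octa}).
\item No two different Platonic solids have an \emph{edge-to-edge} common
  unfolding. Except possibly for the tetrahedron and the icosahedron, no two
  have a common unfolding whose angles are all rational multiples of~$\pi$
  (Theorem~\ref{thm:others}).
\end{enumerate}

The second result answers the question in the form stated in \cite{Refolding}.
We do not decide whether \emph{some} pair of Platonic solids has a common
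unfolding: for the six pairs without the octahedron, including the cube and the
tetrahedron, we prove only the restrictions in the first and third results.

\section{Gluing Spheres}
\label{sec:sphere}

This section applies to any two convex polyhedra. Its goal is a lemma saying
that two belts can exist only if the vertices can be grouped in a special way.

We begin with definitions.
The \emph{curvature} $\kappa(x)$ at a point $x$ on the surface of a convex
polyhedron $P$ is $2\pi$ minus the total angle at~$x$.
A \emph{cut tree} $T$ is a tree drawn on $P$ with finitely many geodesic
segments that contains every vertex of~$P$.
Cutting along $T$ leaves a flat disk $Q$ with polygonal boundary, together with
a gluing map $f\colon Q\to P$ that takes $\partial Q$ onto~$T$.
A point $x\in T$ of degree $d$ has $d$ preimages, and the interior angles of
$Q$ at these preimages sum to $2\pi-\kappa(x)$.
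A \emph{corner} is a point of $\partial Q$ where the interior angle is
not~$\pi$.
A \emph{common unfolding} of $P_1$ and $P_2$ is a single flat disk $Q$ with
gluing maps $f_1,f_2$ that arise in this way from cut trees $T_1,T_2$.
We do not require $Q$ to lie in the plane without overlap.
We orient both polyhedra by $Q$, so it does not matter which side of $Q$ faces
outward in either folding.

Take the flat band $\partial Q\times[0,1]$, glue its bottom circle to itself
by~$f_1$, and glue its top circle to itself by~$f_2$.
Call the result the \emph{gluing sphere}~$S$.
It contains disjoint copies of $T_1$ and $T_2$, separated by the cycle
$\partial Q\times\{1/2\}$. Each side of this cycle is homeomorphic to a thin
neighborhood of the tree $T_j$ in $P_j$, which is a disk, so $S$ is indeed a
sphere. Its metric is flat, except that a point of degree $d$ in either tree
has total angle~$d\pi$.

Each $s\in\partial Q$ gives a \emph{rung} $\{s\}\times[0,1]$, which joins
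$f_1(s)\in T_1$ to $f_2(s)\in T_2$.
A point of $T_j$ is \emph{plain} if it has exactly two preimages under $f_j$
and neither is a corner, and is \emph{marked} otherwise.
There are finitely many marked points, and they include the vertices of $P_1$
and~$P_2$. At a plain point, exactly two rungs meet, and each continues the
other in a straight line.

Leave a marked point along a rung and keep going straight through plain points.
If this path reaches a marked point (possibly the one where it began), it stops
and is called a \emph{link}. Otherwise it is infinite and is called a
\emph{ray}. Let $G\subset S$ be the finite graph formed by the marked points
and the links. The components of $G$ are \emph{clusters}, and the components of
$S\setminus G$ are \emph{regions}.
A ray meets $G$ only at its starting point, so it runs in a single region.
A \emph{belt} is a region in which some ray runs.

Belts do occur. Roll a rectangle into a tube and flatten both ends, then reopen
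one end and flatten it again after an irrational fraction of a turn.
The gluing sphere of these two foldings has a belt; we take the name from such
\emph{rolling belts} \cite{GFA}.
As an abstract graph, the rungs form the vertex matching diagram used by
Demaine and Kamata \cite{DK}, from whom we take the terms link and ray.
The next lemma refines their angle balance from multiples of $\pi$ to multiples
of~$2\pi$. For a cluster $X$, let $\kappa(X)$ be the total curvature of the
vertices of $P_1$ in $X$ minus the total curvature of the vertices of $P_2$
in~$X$, where curvatures are measured on the polyhedra.

\begin{lemma}\label{lem:parity}
  If exactly $r$ rays start in a cluster $X$, then
  $\kappa(X)\equiv r\pi \pmod{2\pi}$.
\end{lemma}

\begin{proof}
Label the rung of $s$ with the interior angle of $Q$ at~$s$.
Add up the labels of the rungs at each marked point of $X\cap T_1$, and
subtract the labels of the rungs at each marked point of $X\cap T_2$.
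The labels at a point $x$ sum to $2\pi-\kappa(x)$, so the total is
$-\kappa(X)$ modulo~$2\pi$.

Now group the same terms by links and rays.
A link consisting of one rung contributes its label once with each sign.
Both ends of the rung of a corner are marked, so every rung in a longer link or
in a ray has label~$\pi$. Hence a longer link contributes $\pm\pi\pm\pi$, and a
ray contributes~$\pm\pi$. The total is therefore $r\pi$ modulo~$2\pi$.
\end{proof}

Call a cluster $X$ \emph{odd} if $\kappa(X)\equiv\pi\pmod{2\pi}$.

\begin{lemma}\label{lem:six}
  A common unfolding with at least two belts has at least six odd clusters.
\end{lemma}

\begin{proof}
A \emph{hole} of a region $U$ is a component of $S\setminus U$.
Each hole is a closed set and is a union of clusters and regions.
Because $S$ is a sphere and the clusters are disjoint connected graphs, each
hole contains exactly one cluster that touches~$U$.
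Cutting $S$ along $G$ turns $U$ into a compact surface $\widehat U$ of genus
zero, in which this cluster appears as an interior point if it is a single
point, and as one boundary circle otherwise.
Let $r(D)$ be the number of rays that start in the hole $D$ and run in~$U$.

First we apply the Gauss--Bonnet Theorem to~$\widehat U$.
If $D$ appears as an interior point, the angle there is $r(D)\pi$, so its
curvature in $\widehat U$ is $(2-r(D))\pi$.
If $D$ appears as a boundary circle, then each point of the circle from which
$k$ rays leave has interior angle $(k+1)\pi$, so the total turning along the
circle is $-r(D)\pi$. With $b$ boundary circles, all these terms sum to
$2\pi(2-b)$. Thus
\begin{equation}\label{eq:GB}
  \sum_{\text{holes $D$ of $U$}} \bigl(2-r(D)\bigr)=4 .
\end{equation}
In particular, the number of rays running in any region is even.

Next we claim that, if $r(D)=0$ for some hole $D$, then $U$ is not a belt.
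Such a hole appears as a boundary circle with no turning. The nearby parallel
curves are \emph{loops}, meaning closed chains of rungs that pass only through
plain points. Say these loops have $n$ rungs, and let $U_n$ be the set of
points of $U$ that lie on loops with $n$ rungs.
Because $S$ is orientable, every loop has a neighborhood filled by parallel
loops with the same number of rungs, so $U_n$ is open.
Suppose that $x\in U$ is a limit of points of~$U_n$.
A subsequence of their loops converges to a closed path of $n$ rungs that
contains $x$ and goes straight through plain points.
If this path contained a marked point, then $x$ would lie in~$G$.
So $x$ lies on a loop, and this loop has $n$ rungs, as its neighbors do.
Hence $U_n$ is also closed in $U$, and $U_n=U$.
No ray runs in a region filled by loops, which proves the claim.
By \eqref{eq:GB}, every belt therefore has at least four holes with $r(D)=1$.

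Each such hole $D$ contains an odd cluster.
Indeed, the rays that start in $D$ are the one that runs in $U$, together with
all rays that run in regions contained in~$D$. Each of these regions has an
even number of rays, so the total is odd. Some cluster in $D$ thus starts an
odd number of rays, and Lemma~\ref{lem:parity} applies.

Finally, let $U$ and $U'$ be different belts.
Let $H$ be the hole of $U$ that contains $U'$, and let $H'$ be the hole of $U'$
that contains~$U$.
If $D\ne H$ is a hole of $U$, then $U\cup D$ is connected and disjoint from
$U'$, so $D\subset H'$. Hence the holes of $U$ other than $H$ and the holes of
$U'$ other than $H'$ are pairwise disjoint.
At least three holes of each kind contain an odd cluster.
\end{proof}

The division of $S$ into regions is the classical trajectory decomposition of
a quadratic differential \cite{Strebel}, whose minimal components are our
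belts. We will not need any further part of that theory.

\section{Distorted Areas}
\label{sec:area}

From now on, $P_1$ and $P_2$ are different Platonic solids with a common
unfolding~$Q$. Let $\alpha_j$ be the surface area that $P_j$ would have if its
edges had unit length; see Table~\ref{tab:solids}.
We will measure the area of $Q$ after distorting the plane by a possibly
discontinuous additive map. This method descends from Dehn's work on tiling
rectangles \cite{Dehn}, and the resulting quantity is a version of the
$J$-invariant of Kenyon and Smillie \cite{KS}.

\begin{table}[ht]
  \centering
  \renewcommand{\arraystretch}{1.25}
  \begin{tabular}{lccc}
    Solid & Vertices & Curvature of a vertex & Area for unit edges\\ \hline
    Tetrahedron  & $4$  & $\pi$    & $\sqrt3$\\
    Cube         & $8$  & $\pi/2$  & $6$\\
    Octahedron   & $6$  & $2\pi/3$ & $2\sqrt3$\\
    Dodecahedron & $20$ & $\pi/5$  & $3\sqrt{25+10\sqrt5}$\\
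    Icosahedron  & $12$ & $\pi/3$  & $5\sqrt3$
  \end{tabular}
  \caption{The Platonic solids.}
  \label{tab:solids}
\end{table}

Lay $Q$ in the plane $\CC$ by an orientation-preserving local isometry.
In formulas, a point of $Q$ stands for its position in~$\CC$.
Starting inside $Q$, we can continue to unroll $P_j$ onto the plane along any
path that avoids its vertices. We call the resulting images of faces, edges,
and vertices \emph{developed} copies.
Unrolling around a closed path displaces the layout by an
orientation-preserving isometry, and these isometries form the
\emph{holonomy group}~$\Gamma_j$. We use two standard properties:
\begin{enumerate}
\item[(H1)] Any two developed copies of the same piece of a face of $P_j$
  differ by an element of~$\Gamma_j$. The same holds for two developed copies
  of an edge or a vertex, and for two segments or points of $\partial Q$ that
  $f_j$ glues together.
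\item[(H2)] The group $\Gamma_j$ is generated by rotations through the angle
  $\kappa(v)$ about developed copies of the vertices~$v$. (Loops around single
  vertices generate the fundamental group of the punctured sphere.)
\end{enumerate}

Call a subfield $K\subset\CC$ \emph{admissible} if it is closed under complex
conjugation and contains $e^{2\pi i/n}$ whenever $P_1$ or $P_2$ has $n$-gonal
faces. By (H2) and Table~\ref{tab:solids}, every element of $\Gamma_1$ or
$\Gamma_2$ then has the form $x\mapsto\zeta x+b$ with $\zeta\in K$ and
$|\zeta|=1$.
Fix the vector $z_j\in\CC$ of one developed edge of~$P_j$.
Passing from face to adjacent face shows that every developed edge of $P_j$ has
vector $\zeta z_j$ for some root of unity $\zeta\in K$.

Let $K$ be admissible and let $\varphi\colon\CC\to K$ be a $K$-linear map.
The \emph{distorted area} of a cyclic sequence of points $x_1,\dots,x_n$ is the
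signed area of its image,
\[
  A_\varphi(x_1,\dots,x_n)=\frac12\sum_{k=1}^{n}
  \operatorname{Im}\bigl(\overline{\varphi(x_k)}\,\varphi(x_{k+1})\bigr),
  \qquad x_{n+1}=x_1 .
\]
It changes sign when the sequence is reversed. It is invariant under $\Gamma_1$
and $\Gamma_2$, because $\varphi(\zeta x+b)=\zeta\varphi(x)+\varphi(b)$.
Inserting points $y_1,\dots,y_m$ between consecutive terms $x,x'$ adds the
\emph{correction} $A_\varphi(x,y_1,\dots,y_m,x')$.
This correction can be nonzero even when the new points lie on the segment
$xx'$, because $\varphi$ need not preserve collinearity.
For a finite set $V\subset\partial Q$, we write $A_\varphi(V)$ for the
distorted area of $V$ in counterclockwise order.

\begin{lemma}\label{lem:area}
  Let $N\subset T_j$ be a finite set containing all marked points of~$T_j$.
  Then
  \[
    A_\varphi\bigl(f_j^{-1}(N)\bigr)=\alpha_j\,|\varphi(z_j)|^2 .
  \]
\end{lemma}

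\begin{proof}
Triangulate $P_j$ so that $T_j$ and the edges of $P_j$ are unions of triangle
sides, and the points of $N$ are among the nodes.
Each triangle has a distorted area, which by (H1) does not depend on the
developed copy we use. We compute the sum $\Sigma$ of these areas in two ways.

First use the positions of the triangles in~$Q$.
Sides interior to $Q$ cancel, so $\Sigma=A_\varphi(f_j^{-1}(N'))$, where
$N'\supset N$ is the set of nodes on~$T_j$.
The points of $N$ divide $T_j$ into segments. Each segment appears twice on
$\partial Q$, and the two copies, with their points from $N'$, differ by an
element of $\Gamma_j$ and are traversed in opposite directions.
Their corrections cancel, so $\Sigma=A_\varphi(f_j^{-1}(N))$.

Second, choose one developed copy of each face, and use the positions of the
triangles in these copies. The triangles of a face sum to the distorted area of
its vertex sequence, plus one correction for each of its edges.
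The two corrections for an edge of $P_j$ cancel as before.
The vertices of a developed face have the form $b+\zeta z_jw_1,\dots,b+\zeta
z_jw_n$, where $\zeta\in K$ is a root of unity and $w_1,\dots,w_n\in K$ form a
counterclockwise regular polygon with unit sides.
Their images $\varphi(b)+\zeta\varphi(z_j)w_k$ form a counterclockwise regular
polygon with side $|\varphi(z_j)|$, or a single point if $\varphi(z_j)=0$.
Summing over the faces gives $\Sigma=\alpha_j|\varphi(z_j)|^2$.
\end{proof}

The two foldings call for different subdivisions of $\partial Q$, and we now
locate the difference.
Let $V$ be the finite set of points of $\partial Q$ whose rungs lie in~$G$.
It contains every corner, so each component $I$ of $\partial Q\setminus V$ is a
straight segment. The rectangle $I\times(0,1)$ avoids $G$, so it lies in one
region. Call $I$ a \emph{belt segment} if this region is a belt.

\begin{lemma}\label{lem:norm}
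  Let $K$ be admissible. Suppose that there is a nonzero $u\in\CC$ such that
  every belt segment is parallel to a nonzero vector in~$Ku$.
  Then $\alpha_1/\alpha_2=|k|^2$ for some $k\in K$.
\end{lemma}

\begin{proof}
Rotate the plane and rescale $u$ so that $u=1$.
Let $K_0=K\cap\RR$. Because $K$ is not real and is closed under conjugation, it
contains a purely imaginary number $\eta\ne0$, and $K=K_0+\eta K_0$.
Given a $K_0$-linear map $\psi\colon\RR\to K_0$, define
\[
  \varphi(x+\eta y)=\psi(x)+\eta\,\psi(y)\qquad\text{for } x,y\in\RR .
\]
This map is $K$-linear because $\eta^2\in K_0$.
Choose $\psi$ so that $\varphi(z_1)\ne0$.
For $k\in K$ we have $\varphi(k\RR)\subset k\RR$, so $\varphi$ maps the closure
of each belt segment into a line.

For $j=1,2$, let $V_j=f_j^{-1}(G\cap T_j)$. This set contains~$V$.
Consider a point $s\in V_j\setminus V$. If $f_j(s)$ were plain, it would be
interior to a link, and both of its rungs would lie in~$G$.
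So $f_j(s)$ is marked, and the rung of $s$ begins a ray.
Thus $s$ lies on a belt segment.
It follows that $V_j$ arises from $V$ by inserting points only on belt
segments, where all corrections vanish. By Lemma~\ref{lem:area},
\[
  \alpha_1|\varphi(z_1)|^2=A_\varphi(V_1)=A_\varphi(V)=A_\varphi(V_2)
  =\alpha_2|\varphi(z_2)|^2 .
\]
Take $k=\varphi(z_2)/\varphi(z_1)$.
\end{proof}

For suitable fields, this conclusion is false. The second case below uses
positivity of Galois conjugates, a device familiar from tilings by similar
rectangles \cite{FR,LS} and used in a different form in \cite{DK}.
Let $\omega=e^{2\pi i/3}$.

\begin{lemma}\label{lem:notnorm}
  The ratio $\alpha_1/\alpha_2$ is not of the form $|k|^2$ with $k\in K$ in
  either of the following cases:
  \begin{enumerate}
  \item both solids have triangular faces, and $K=\QQ(\omega)$;
  \item one of the solids is the cube or the dodecahedron, and
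    $K=\QQ(e^{2\pi i/m})$ for a positive multiple $m$ of~$60$.
  \end{enumerate}
\end{lemma}

\begin{proof}
The claim is unchanged by inverting the ratio.
In the first case, the ratio is then $2$, $5$, or $5/2$.
Every nonzero $k\in\QQ(\omega)$ is a rational multiple of $x+y\omega$ for some
coprime integers $x,y$. The integer $|x+y\omega|^2=x^2-xy+y^2$ is odd, and it
is not divisible by $5$ because $-3$ is not a square modulo~$5$.
So $2$ and $5$ occur in $|k|^2$ with even exponents.

In the second case, the ratio is a rational multiple of one of
\[
  \sqrt3,\qquad \sqrt{25+10\sqrt5},\qquad \sqrt{75+30\sqrt5}.
\]
Each of these numbers has its square in $\QQ(\sqrt5)$ but does not itself lie
in that field. For the last two, this is because their squares have norms $125$
and $1125$, which are not rational squares.
So the ratio is Galois conjugate to its own negative.
On the other hand, every automorphism $\sigma$ of the cyclotomic field $K$
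commutes with complex conjugation, so every conjugate
$\sigma(|k|^2)=|\sigma(k)|^2$ of $|k|^2$ is nonnegative.
\end{proof}

Every pair of solids falls under one of the two cases, and in each case the
field is admissible. This gives our first result.

\begin{theorem}\label{thm:belts}
  Every common unfolding of two different Platonic solids has at least two
  belts, and hence at least six odd clusters.
\end{theorem}

\begin{proof}
Take $K$ as in Lemma~\ref{lem:notnorm}.
For $s\in\partial Q\setminus V$, let $\tau(s)\in\CC$ be the unit tangent of
$\partial Q$ at~$s$. To each point of $S\setminus G$ on the rung of $s$, assign
the set $K\tau(s)$. This is well defined at a plain point, because by (H1) the
tangents at its two preimages differ by a factor in~$K$.
The assignment is locally constant, so it is constant on each region.
If there were at most one belt, Lemma~\ref{lem:norm} would therefore apply,
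contradicting Lemma~\ref{lem:notnorm}.
The odd clusters are supplied by Lemma~\ref{lem:six}.
\end{proof}

\section{Common Unfoldings with the Octahedron}

No set of vertices of the octahedron has total curvature an odd multiple
of~$\pi$, so every odd cluster needs vertices of the other solid.
This leads to our main result.

\begin{theorem}\label{thm:octa}
  The regular octahedron has no common unfolding with any other Platonic solid.
\end{theorem}

\begin{proof}
Suppose that the octahedron $P_1$ and another Platonic solid $P_2$ have a
common unfolding. By Theorem~\ref{thm:belts}, there are six odd clusters.
Let $\kappa$ be the curvature of a vertex of~$P_2$.
If an odd cluster contains $b$ vertices of $P_1$ and $c$ vertices of $P_2$,
then
\begin{equation}\label{eq:odd}
  \frac{2\pi}{3}\,b-\kappa c\equiv\pi\pmod{2\pi}.
\end{equation}
Multiplying by $3$ shows that $3\kappa c$ is an odd multiple of~$\pi$.
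This forces $c\ge1$ for the tetrahedron, $c\ge2$ for the cube, and $c\ge5$ for
the dodecahedron. These solids have $4$, $8$, and $20$ vertices, so in each
case there are at most four odd clusters, a contradiction.

It remains to treat the icosahedron. Here \eqref{eq:odd} says that
$2b-c\equiv3\pmod6$, so $c$ is odd and $b+c$ is a positive multiple of~$3$.
The two solids have $18$ vertices in total, so the six odd clusters contain all
of them. In particular, \emph{every vertex of the octahedron shares a cluster
with a vertex of the icosahedron}.

Let $\Gamma$ be the group generated by $\Gamma_1$ and~$\Gamma_2$.
By (H1), two points of $\partial Q$ whose rungs share an endpoint lie in the
same $\Gamma$-orbit. Following the links of a cluster, and using (H1) again at
the first vertex, we conclude that
\begin{equation}\label{eq:orbit}
  \text{the $\Gamma$-orbit of every developed vertex of $P_1$ contains a
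  developed vertex of $P_2$.}
\end{equation}
We refute \eqref{eq:orbit} by constructing a $\Gamma$-invariant set.

Let $v$ and $v+z_1$ be the ends of a developed edge of $P_1$, and put the
origin at a developed vertex of~$P_2$. All faces are equilateral triangles, so
the developed vertices of $P_1$ and $P_2$ lie in the triangular lattices
\[
  \Lambda_1=v+\ZZ[\omega]z_1 \qquad\text{and}\qquad \Lambda_2=\ZZ[\omega]z_2 ,
\]
respectively. Let $K=\QQ(\omega)$. The solids have equal areas, so
$|z_2/z_1|^2=\alpha_1/\alpha_2$, and Lemma~\ref{lem:notnorm} shows that $z_1$
and $z_2$ are linearly independent over~$K$.
Choose a $K$-linear map $\varphi\colon\CC\to K$ with $\varphi(z_1)=1$ and
$\varphi(z_2)=0$.

For $k\in K$, let $\nu(k)$ be the exponent of the prime $1-\omega$ of
$\ZZ[\omega]$ in $k$, with $\nu(0)=\infty$.
Let $m$ be the smaller of $\nu(\varphi(v))$ and $\nu(\varphi(v+z_1))$.
The two arguments of $\nu$ differ by $1$, so $m\le0$.
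Because $\varphi(\Lambda_1)=\varphi(v)+\ZZ[\omega]$, we have
$\nu(\varphi(w))\ge m$ for all $w\in\Lambda_1$. Define
\[
  B=\{\,x\in\CC : \nu(\varphi(x))>m\,\}.
\]
This set contains $\Lambda_2$, and it omits at least one of the developed
vertices $v$ and $v+z_1$.

By (H2), $\Gamma_2$ is generated by rotations $x\mapsto\zeta x+(1-\zeta)w$ with
$\zeta=e^{\pi i/3}$ and $w\in\Lambda_2$. Such a rotation multiplies
$\varphi(x)$ by the unit $\zeta$, so it preserves~$B$.
Likewise, $\Gamma_1$ is generated by rotations
$x\mapsto\omega x+(1-\omega)w$ with $w\in\Lambda_1$. Such a rotation multiplies
$\varphi(x)$ by the unit $\omega$ and adds $(1-\omega)\varphi(w)$, whose
exponent is at least $m+1$. So it too preserves~$B$.
Thus $B$ is $\Gamma$-invariant, contains every developed vertex of $P_2$, and
omits a developed vertex of $P_1$. This contradicts~\eqref{eq:orbit}.
\end{proof}

\section{Common Unfoldings of the Other Solids}

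Lemma~\ref{lem:norm} also restricts the remaining pairs.
Call a common unfolding \emph{edge-to-edge} if $\partial Q$ can be divided into
finitely many straight segments so that each of the two foldings glues every
segment onto another whole segment. The dividing points need not be corners,
and the segments need not follow the edges of either solid.

\begin{theorem}\label{thm:others}
  Let $Q$ be a common unfolding of two different Platonic solids.
  Then $Q$ is not edge-to-edge. If the solids are the tetrahedron and the
  icosahedron, then some angle of $Q$ is not a multiple of~$\pi/6$.
  For every other pair, some angle of $Q$ is an irrational multiple of~$\pi$.
\end{theorem}

\begin{proof}
Suppose that $Q$ is edge-to-edge. Points interior to the segments map to plain
points of both trees, and dividing points are glued only to dividing points.
So a path that leaves a marked point uses only the finitely many rungs of
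dividing points. A ray never repeats a rung, so there are no rays and no belts,
contradicting Theorem~\ref{thm:belts}.

Now let $u$ be the vector of one side of~$Q$.
Suppose that the solids are the tetrahedron and the icosahedron, and that all
angles are multiples of~$\pi/6$. The number $1-\omega$ has argument $-\pi/6$,
so every side of $Q$ is parallel to a nonzero vector in $\QQ(\omega)u$.
Lemma~\ref{lem:norm} then contradicts the first case of
Lemma~\ref{lem:notnorm}.

By Theorem~\ref{thm:octa}, every other pair with a common unfolding includes
the cube or the dodecahedron. Suppose that all angles of $Q$ are multiples of
$\pi/n$ for some positive integer $n$, and let $K=\QQ(e^{2\pi i/(60n)})$.
Every side of $Q$ is parallel to a nonzero vector in $Ku$, so
Lemma~\ref{lem:norm} contradicts the second case of Lemma~\ref{lem:notnorm}.
\end{proof}

The angles of an edge unfolding are sums of face angles. Hence no edge
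unfolding of any Platonic solid folds into a different one, which extends the
theorem of Horiyama and Uehara \cite{HU} from the tetrahedron to all five
target solids.

Our count of odd clusters cannot by itself finish the six remaining cases.
The vertices of each Platonic solid other than the octahedron split into four
sets of curvature $\pi$, so two such solids have enough vertices for eight odd
clusters. What remains open is whether two of these solids have a common
unfolding with two or more belts.

\end{document}
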